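\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage[a4paper, width=160mm, top=25mm, bottom=25mm]{geometry}
\numberwithin{equation}{section}
\usepackage[colorlinks, allcolors=black]{hyperref}

\theoremstyle{plain}
	\newtheorem{thm}{Theorem}[section]
	\newtheorem{cor}[thm]{Corollary}
	\newtheorem{lem}[thm]{Lemma}
	\newtheorem{prop}[thm]{Proposition}
	\newtheorem*{intro1}{Theorem~\ref{thm:cells}}
	\newtheorem*{intro2}{Theorem~\ref{thm:toric}}

\theoremstyle{definition}
	\newtheorem{dfn}[thm]{Definition}
	\newtheorem{rem}[thm]{Remark}
	\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Spec}{\textnormal{Spec}}
\newcommand{\cl}{c\ell}
\newcommand{\Ch}{\mathit{CH}}
\newcommand{\Gm}[1]{\mathbb{G}_{\textnormal{m},#1}}
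\newcommand{\Res}{\textnormal{Res}_{\C/\R}}
\newcommand{\SO}{\textnormal{SO}_{2,\R}}

\title{{\bf Algebraic Cycles on Real Toric Varieties}\\ A Proof of Total Algebraicity\\ by way of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	J.~Chenal and M.~Manzaroli proved that the modulo 2 cohomology of the real locus of a real toric variety is totally algebraic when this locus is compact and smooth, whether or not the torus is split. We give a short proof of their theorem. We cut the variety into open subsets of affine spaces and pieces without real points, and use these pieces to decompose the class of the diagonal. The argument does not rely on the split case, and it provides explicit generators.
\end{abstract}

\tableofcontents

\section*{Introduction}

This article is concerned with the algebraic cycles of real toric varieties. Every subvariety of a smooth real variety $X$ with compact real locus defines a class in $H^*(X(\R);\F_2)$, and the cohomology is called \emph{totally algebraic} when these classes span it. For a smooth projective toric variety under a split torus, total algebraicity comes from a decomposition into affine spaces, \textit{cf.} \cite[\S10]{Danilov} and \cite[\S5.2]{FultonToric}, or \cite{DJ} for the topological side. J.~Chenal and M.~Manzaroli established it for arbitrary real tori, and without projectivity, in \cite[Theorem~4.19 and Corollary~4.20]{CM}. This is the theorem we reprove. Their fibration theorems, their orientability criterion and their classification of threefolds are not discussed here.

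Their proof is a reduction to the split case. The variety is first completed and desingularised equivariantly. It is then blown up until a neighbourhood of its real locus fibres over a power of $\SO$, with a split toric variety as fibre. The Leray--Hirsch Theorem, the complete split case, and a computation of the divisor classes of real tori settle the blown-up variety. Finally, the blow-up formul\ae\ for Chow groups and cohomology carry the result back down.

The proof below uses none of these steps, and no statement of \cite{CM}. Apart from the existence of the cycle class map, it needs two propositions of the first chapter of \cite{FultonIT}, Poincar\'e duality, the finiteness of the set of orbits, and the list of real tori. There are two sections. The first gives a criterion of total algebraicity, and the second checks it on toric varieties.

\paragraph{Quasi-Cellular Varieties.} We call \emph{quasi-cell} a non-empty open subscheme of a real affine space. A finite filtration by closed subsets is \emph{quasi-cellular} if each of its graded pieces is a quasi-cell or has no real point. The real locus of a quasi-cell can have many non-algebraic classes. Nevertheless, when $X$ is smooth and $X(\R)$ is compact, quasi-cells yield generators just as cells do.

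\begin{intro1}
	Let $X$ be a smooth real variety with compact real locus, endowed with a quasi-cellular filtration. The classes of the closures of the quasi-cells span $H_*(X(\R);\F_2)$.
\end{intro1}

The method is borrowed from complex geometry. G.~Ellingsrud and S.~A.~Str\o mme \cite{ES} observed that a decomposition of the diagonal into products of cycles provides generators of the homology. W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels \cite{FMSS} combined this with a K\"unneth formula for Chow groups, valid for a class of varieties that contains the complex toric ones. B.~Totaro \cite{Totaro} extended the formula to linear varieties, a notion going back to U.~Jannsen \cite{Jannsen}. Our induction on the strata is the usual one for the \emph{Chow--K\"unneth generation property}, \textit{cf.} \cite[\S3]{CL}. Over $\R$, an integral refinement of the cycle class map is studied for cellular varieties in \cite{HWXZ}, and for linear schemes in \cite{Hennig}.

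The K\"unneth formula for Chow groups fails for non-split toric varieties, already in dimension two, \textit{cf.} Example~\ref{ex:sphere}. Our contribution is to notice that the failure is confined to the orbits without real points, and that these orbits are invisible in the homology of the real locus.

\paragraph{Real Toric Varieties.} An orbit with a real point is a real torus, and stereographic projection cuts every real torus into quasi-cells. The theorem of J.~Chenal and M.~Manzaroli follows.

\begin{intro2}
	Let $T\curvearrowright X$ be a real toric variety with compact real locus. Assume that $X$ is smooth at its real points, which is the case if $X$ or its topological core is smooth. Then the cohomology of $X(\R)$ is totally algebraic. More precisely, it is spanned by the classes of closures of real subtori of the orbits.
\end{intro2}

In degree one, these generators show which classes have to be added to those of the invariant divisors, \textit{cf.} Corollary~\ref{cor:divisors}.

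\section*{General Notations and Conventions}

\paragraph{Varieties.} Schemes are separated and of finite type over $\R$, and products are taken over $\R$. A variety is an integral scheme. Locally closed subsets carry their reduced structure. Real loci carry the Euclidean topology, and their homology and cohomology have coefficients in $\F_2$.

\paragraph{Chow Groups.} Let $S$ be a scheme. We will use the following two facts, \textit{cf.} \cite[Propositions~1.8 and~1.9]{FultonIT}. For every closed subset $F$ of $S$, push-forward and restriction form an exact sequence:
\begin{equation*}\tag{L}\label{eq:loc}
	\Ch_*(F)\longrightarrow \Ch_*(S)\longrightarrow \Ch_*(S\setminus F)\longrightarrow 0.
\end{equation*}
For every integer $d\geq 0$, the following pull-back is surjective:
\begin{equation*}\tag{A}\label{eq:aff}
	\Ch_*(S)\longrightarrow \Ch_{*+d}(\A^d_\R\times S),\qquad B\longmapsto \A^d_\R\times B.
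\end{equation*}

\paragraph{Cycle Class Map.} Let $X$ be a smooth variety with compact real locus, and $Z$ be a closed subvariety of dimension $k$. In a semi-algebraic triangulation of $Z(\R)$, the sum of the $k$-simplices is a cycle modulo $2$. Its class is denoted by $\cl(Z)$. This construction descends to the morphism of A.~Borel and A.~Haefliger:
\begin{equation*}
	\cl:\Ch_k(X)\longrightarrow H_k\big(X(\R)\big),
\end{equation*}
\textit{cf.} \cite[\S5]{BH} and \cite[\S1.6.2]{BW}. Two properties can be read on the definition:
\begin{enumerate}
	\item[(i)] If a dense open subset of $Z$ has no real point, then $\cl(Z)=0$. Indeed, $Z(\R)$ then lies in a closed subscheme of smaller dimension, so it has no $k$-simplex;
	\item[(ii)] If $A$ and $B$ are cycles on $X$, then $\cl(A\times B)=\cl(A)\otimes\cl(B)$, where the K\"unneth isomorphism identifies the homology of $X(\R)\times X(\R)$ with $H_*(X(\R))\otimes H_*(X(\R))$. Indeed, the top cells of a product are the products of the top simplices.
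\end{enumerate}
If $X$ is only smooth at its real points, the class of a cycle is the class of its restriction to the smooth locus. Poincar\'e duality lets us view $\cl(Z)$ as a cohomology class. The cohomology of $X(\R)$ is \emph{totally algebraic} if $\cl$ is surjective for all $k$.

\section{Quasi-Cellular Varieties}

\subsection{Cycles on the Square}

\begin{dfn}
	A \emph{quasi-cell} is a scheme isomorphic to a non-empty open subscheme of $\A^d_\R$, for some $d\geq 0$. A \emph{quasi-cellular filtration} of a scheme $X$ is a sequence of closed subsets:
	\begin{equation*}
		\varnothing=X_0\subset X_1\subset\cdots\subset X_m=X,
	\end{equation*}
	such that every graded piece $O_i\coloneqq X_i\setminus X_{i-1}$ is a quasi-cell or has no real point.
\end{dfn}

\begin{lem}\label{lem:square}
	Let $X$ be a smooth real variety with compact real locus, endowed with a quasi-cellular filtration. Let $E\subset H_*(X(\R))$ be the subspace spanned by the classes of the closures of the quasi-cells. The class of every cycle of $X\times X$ belongs to $E\otimes H_*(X(\R))$.
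\end{lem}

\begin{proof}
	We prove the statement for the cycles supported on $X_i\times X$, by induction on $i$. There is nothing to prove for $i=0$. Let $Z$ be a closed subvariety of $X_i\times X$ that is not contained in $X_{i-1}\times X$. Its intersection with $O_i\times X$ is open and dense in $Z$. Hence, if $O_i$ has no real point, $\cl(Z)$ vanishes.

	Otherwise, $O_i$ is an open subscheme of some $\A^d_\R$. By (\ref{eq:aff}) and (\ref{eq:loc}), both of the following maps are surjective:
	\begin{equation*}
		\Ch_*(X)\longrightarrow \Ch_{*+d}(\A^d_\R\times X)\longrightarrow \Ch_{*+d}(O_i\times X).
	\end{equation*}
	Thus, there is a cycle $B$ on $X$ such that the cycle $Z-\overline{O_i}\times B$ of $X_i\times X$ restricts to zero in $\Ch_*(O_i\times X)$. By (\ref{eq:loc}), this cycle is rationally equivalent, on $X_i\times X$ and hence on $X\times X$, to a cycle $Z'$ supported on $X_{i-1}\times X$. Therefore:
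	\begin{equation*}
		\cl(Z)=\cl\big(\overline{O_i}\big)\otimes\cl(B)+\cl(Z').
	\end{equation*}
	The first term belongs to $E\otimes H_*(X(\R))$ by definition, and the second by induction.
\end{proof}

\subsection{The Diagonal}

\begin{thm}\label{thm:cells}
	Let $X$ be a smooth real variety with compact real locus, endowed with a quasi-cellular filtration. The classes of the closures of the quasi-cells span $H_*(X(\R);\F_2)$.
\end{thm}

\begin{proof}
	It suffices to show that a class $\alpha\in H^*(X(\R))$ that vanishes on their span $E$ is zero. Let $\Delta$ be the diagonal of $X\times X$. Its class is the image of the fundamental class $[X(\R)]$ by the diagonal map, and it belongs to $E\otimes H_*(X(\R))$ by Lemma~\ref{lem:square}. Hence, for all $\beta\in H^*(X(\R))$:
	\begin{equation*}
		\big\langle \alpha\cup\beta\,;[X(\R)]\big\rangle=\big\langle \alpha\otimes\beta\,;\cl(\Delta)\big\rangle=0.
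	\end{equation*}
	Since $X(\R)$ is a closed manifold, Poincar\'e duality gives $\alpha=0$.
\end{proof}

\section{Real Toric Varieties}

\subsection{Real Tori}

A \emph{real torus} is a real algebraic group that becomes a power of the multiplicative group over $\C$. By the classical description of lattices with an involution, \textit{cf.} \cite[Theorem~2]{Casselman}, every real torus is isomorphic to a product:
\begin{equation}\label{eq:torus}
	\Gm{\R}^u\times\big(\Res\Gm{\C}\big)^w\times\SO^v,
\end{equation}
where $\Gm{\R}=\A^1_\R\setminus\{0\}$, $\Res\Gm{\C}=\A^2_\R\setminus\{x^2+y^2=0\}$, and $\SO$ is the circle $\{x^2+y^2=1\}$.

\begin{lem}\label{lem:tori}
	Every real torus has a filtration by closed subsets whose graded pieces are quasi-cells, each of them dense in a real subtorus.
\end{lem}

\begin{proof}
	The schemes $\Gm{\R}$ and $\Res\Gm{\C}$ are quasi-cells. So is $\SO\setminus\{1\}$, for the stereographic projection $s=y/(1-x)$ is an isomorphism onto $\A^1_\R\setminus\{s^2+1=0\}$. Let $z_1,\dots,z_v$ denote the projections of (\ref{eq:torus}) onto its factors $\SO$. The torus is partitioned by the sets:
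	\begin{equation*}
		Q_I\coloneqq\{z_j\neq 1 \textnormal{ for } j\in I,\textnormal{ and } z_j=1\textnormal{ for } j\notin I\},\qquad I\subset\{1;\dots;v\}.
	\end{equation*}
	Each $Q_I$ is a product of quasi-cells, hence a quasi-cell. Its closure is the subtorus $\{z_j=1\textnormal{ for }j\notin I\}$, which is the union of the $Q_J$ with $J\subset I$. So, if we list the $Q_I$ by non-decreasing cardinality of $I$, their successive unions are closed.
\end{proof}

\subsection{Algebraicity of the Cohomology}

\begin{dfn}
	A \emph{real toric variety} $T\curvearrowright X$ is a real variety $X$ with an action of a real torus $T$, such that $X_\C$ is a toric variety under $T_\C$. Following \cite{CM}, it is an \emph{equivariant torus embedding} $T\hookrightarrow X$ once a real point of the open orbit has been chosen, and its \emph{topological core} is the union of its $T$-invariant affine open subsets.
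\end{dfn}

The variety $X_\C$ has finitely many orbits, and the boundary of each is a union of orbits of smaller dimension, \textit{cf.} \cite[\S3.1]{FultonToric}. Moreover, it is covered by invariant affine open subsets. The complex conjugation $\sigma$ permutes the orbits, and it permutes these open subsets. If one of the latter, $U$, contains a real point, then so does $U\cap\sigma(U)$, which is invariant, affine, and defined over $\R$. Thus, a variety with smooth topological core is smooth at its real points.

\begin{thm}\label{thm:toric}
	Let $T\curvearrowright X$ be a real toric variety with compact real locus. Assume that $X$ is smooth at its real points, which is the case if $X$ or its topological core is smooth. Then the cohomology of $X(\R)$ is totally algebraic. More precisely, it is spanned by the classes of closures of real subtori of the orbits.
\end{thm}

\begin{proof}
	The smooth locus of $X$ is $T$-invariant, so it is a real toric variety with the same real locus. Its closed subvarieties have the same classes as their closures in $X$. Hence, we can assume that $X$ is smooth.

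	Let us list the sets $\Omega\cup\sigma(\Omega)$, where $\Omega$ is an orbit of $X_\C$, by non-decreasing dimension. Their successive unions are closed and stable under $\sigma$. So they define a filtration of $X$ by closed subsets, whose graded pieces $O$ satisfy $O_\C=\Omega\cup\sigma(\Omega)$. Suppose that such a piece has a real point $x$, with isotropy group $T_x$. Then $\Omega$ and $\sigma(\Omega)$ both contain $x$, so they are equal. The real morphism $T/T_x\rightarrow O$ induced by $t\mapsto t\cdot x$ is an isomorphism over $\C$, hence over $\R$. Thus, $O$ is a real torus.

	We refine the filtration by applying Lemma~\ref{lem:tori} to each piece that has a real point. The result is a quasi-cellular filtration of $X$, and Theorem~\ref{thm:cells} concludes the proof.
\end{proof}

\begin{ex}\label{ex:sphere}
	Let $X$ be the Weil restriction $\Res\Proj^1_\C$, whose real locus is a sphere. Its quasi-cells are the open orbit $\Res\Gm{\C}$ and two real points. In particular, the generators of Theorem~\ref{thm:toric} need not form a basis. The other pieces are $\Spec\,\C$ and two copies of $\Gm{\C}$, which have no real point.

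	Here, the diagonal is not a sum of products of cycles of $X$ in $\Ch_2(X\times X)$. Otherwise, letting it act as a correspondence on $X_\C=\Proj^1_\C\times_\C\Proj^1_\C$, we would find that $\Ch_1(X_\C)$ is generated by classes of real cycles. This is impossible, for $\sigma$ exchanges the two rulings. Hence, Lemma~\ref{lem:square} does not lift to Chow groups.
\end{ex}

\begin{rem}
	Compactness cannot be dropped. The variety $\Gm{\R}$ is a single quasi-cell, but its real locus has two components, and only their sum is an algebraic class.
\end{rem}

\subsection{Divisors}

We finish by spelling out the generators of degree one. Let $H^1_\textnormal{tor}(X(\R))$ denote the subspace spanned by the classes of the $T$-invariant divisors. The next statement recovers its codimension, which was computed in \cite[Proposition~4.23]{CM}.

\begin{cor}\label{cor:divisors}
	Let $T\hookrightarrow X$ be a real equivariant torus embedding that satisfies the hypotheses of Theorem~\ref{thm:toric}. Let us write $T$ as in (\ref{eq:torus}), and denote by $D_j$ the closure in $X$ of the subtorus $\{z_j=1\}$. The classes of $D_1,\dots,D_v$ form a basis of $H^1(X(\R))/H^1_\textnormal{tor}(X(\R))$.
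\end{cor}

\begin{proof}
	The closure of a quasi-cell of codimension one is either an invariant divisor or one of the $D_j$. So the classes of the $D_j$ span the quotient. Now let $\gamma_j\subset T(\R)$ be the circle on which $z_j$ varies, the other $z_k$ equal $-1$, and the remaining factors of (\ref{eq:torus}) equal $1$. It crosses $D_j(\R)$ once, transversally, and it misses the other $D_k$ and all the invariant divisors. Evaluating on these circles shows that the classes are independent in the quotient.
\end{proof}

\end{document}
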